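\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\begin{document}
\title{An orthogonal splitting for a Neumann problem in a closing gap.\\ Application to the collision theorem of Munnier and Ramdani}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Munnier and Ramdani on the potential flow around a planar solid at distance $\eps\to0$ from a wall, for every tangency exponent $\alpha>0$. An explicit divergence-free field carrying the Neumann datum is the sum of a horizontal gradient and a bounded field, and these two are orthogonal at every point. Hence the Dirichlet energy is an elementary integral plus a bounded term, which gives the blow-up laws for $\alpha\geqslant2$. The same field puts the datum in divergence form. For $\alpha<2$, strong convergence of the solutions then follows from one weak limit, without weighted estimates.
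\end{abstract}

\section{Introduction: setting, main result and earlier work}

This note concerns a Laplace Neumann problem in a domain which develops a cusp as a parameter $\eps$ tends to $0$. The geometry is that of \cite{MR}. A cavity $\mathsf C\subset\mathbb R^2$ (smooth, open, bounded, connected) contains a solid $S_\eps=S_0+\eps e_2$ (compact, connected, with Lipschitz boundary). Both are symmetric about the vertical axis, and $S_0$ meets $\partial\mathsf C$ at the origin only. Throughout, $\eps\geqslant0$ is small. In a fixed open neighborhood $N$ of the origin, $\mathsf C$ is given by $\xi_2>0$ and $S_\eps$ by $\xi_2\geqslant H_\eps(\xi_1)$, where
$$H_\eps(s):=\kappa|s|^{1+\alpha}+\eps,\qquad \kappa,\alpha>0.$$
By symmetry we keep only the left half of the configuration:
$$\Omega_\eps:=(\mathsf C\setminus S_\eps)\cap\{\xi_1<0\},\qquad \Gamma_\eps:=\partial S_\eps\cap\{\xi_1<0\}.$$
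The domain $\Omega_\eps$ is connected, and Lipschitz except at the cusp of $\Omega_0$. We write $(a,b)^\perp=(-b,a)$, denote by $n$ the outer unit normal, and orient the unit tangent $\tau$ by $\tau^\perp=n$.

\subsection{The fluid-structure problem}

If the solid moves vertically with unit speed in an irrotational perfect fluid, the velocity potential $U_\eps$ is harmonic, with $\partial_nU_\eps=n_2$ on $\Gamma_\eps$ and $\partial_nU_\eps=0$ on the rest of the boundary. For $\eps>0$ this means that $U_\eps\in H^1(\Omega_\eps)$ and
\begin{equation}\label{phys}
\int_{\Omega_\eps}\nabla U_\eps\cdot\nabla W\dd\xi=\int_{\Gamma_\eps}n_2W\dd\sigma\qquad\forall\,W\in H^1(\Omega_\eps).
\end{equation}
The added mass of the solid is proportional to
$$E_\eps:=\int_{\Omega_\eps}|\nabla U_\eps|^2\dd\xi.$$
For a neutrally buoyant solid, conservation of energy makes the speed proportional to $(m+E_\eps)^{-1/2}$ for a constant $m>0$. The nature of the collision is therefore decided by the behavior of $E_\eps$ as $\eps\to0^+$.

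\subsection{The model problem and the main theorem}

Fix $\delta<0$ such that $B:=[\delta,0]\times[0,2H_0(\delta)]\subset N$. The gap and the outer region are
$$\mathcal V_\eps:=\{\delta<\xi_1<0,\ 0<\xi_2<H_\eps(\xi_1)\},\qquad O_\eps:=\Omega_\eps\setminus\overline{\mathcal V_\eps}.$$
The theorem of \cite{MR} compares the solutions in coordinates which straighten the gap. Set
$$\rho_\eps(s):=\int_\delta^s\frac{{\rm d}t}{H_\eps(t)},\qquad \ell_\eps:=\rho_\eps(0^-),\qquad \mu_\eps:=\rho_\eps^{-1}:[0,\ell_\eps[\to[\delta,0[,$$
and $R_\eps:=\,]0,\ell_\eps[\times]0,1[$. Then $\ell_\eps\nearrow\ell_0=+\infty$ as $\eps\searrow0$. Let $D$ be a fixed bounded Lipschitz domain with $\overline D\cap\overline{R_0}=\overline J$, where $J:=\{0\}\times]0,1[$, and let $\omega_\eps:=D\cup J\cup R_\eps$.

\begin{definition}\label{adm}
Homeomorphisms $\Phi_\eps:\omega_\eps\to\Omega_\eps$ $(\eps\geqslant0)$ form an admissible family if:
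\begin{enumerate}
\item on $R_\eps$, we have $\Phi_\eps(x)=\big(\mu_\eps(x_1),\,x_2H_\eps(\mu_\eps(x_1))\big)$;
\item $\Phi_\eps|_D$ extends to an orientation-preserving $C^1$ diffeomorphism from $\overline D$ onto $\overline{O_\eps}$, and $\Phi_\eps\to\Phi_0$ in $C^1(\overline D)$.
\end{enumerate}
\end{definition}

These are the specifications of the maps denoted by $\Psi_\eps^{-1}$ in \cite{MR}. We treat every admissible family, and we construct one independently in Appendix~\ref{app}. Put
$$\mathbb A_\eps:=(\det D\Phi_\eps)\,(D\Phi_\eps)^{-1}(D\Phi_\eps)^{-\mathbf T},\qquad \gamma_\eps:=\Phi_\eps^{-1}(\Gamma_\eps),\qquad g_\eps:=D\Phi_\eps\tau\cdot e_1.$$
The transformed problem is $\dv(\mathbb A_\eps\nabla u_\eps)=0$ in $\omega_\eps$, with conormal derivative $g_\eps$ on $\gamma_\eps$ and $0$ elsewhere. Its weak form is
\begin{equation}\label{strip}
u_\eps\in\mathcal H_\eps,\qquad\int_{\omega_\eps}\mathbb A_\eps\nabla u_\eps\cdot\nabla v\dd x=\int_{\gamma_\eps}g_\eps v\dd\sigma\qquad\forall\,v\in\mathcal H_\eps,
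\end{equation}
where $\mathcal H_\eps:=H^1(\omega_\eps)$ for $\eps>0$, and
$$\mathcal H_0:=\{v\,:\,v\in H^1(\omega_\eta)\text{ for all }\eta>0,\ \nabla v\in L^2(\omega_0)\}.$$
For $\eps>0$, \eqref{strip} is \eqref{phys} in the new variables. Thus $u_\eps=U_\eps\circ\Phi_\eps$ up to a constant, and $E_\eps=\int_{\omega_\eps}\mathbb A_\eps\nabla u_\eps\cdot\nabla u_\eps\dd x$. For $\eps=0$, a solution of \eqref{strip} is called a \emph{finite energy solution}, and $E_0$ is defined by the same formula. Remark~\ref{hardy} shows that this agrees with the weighted formulation of \cite{MR}.

\begin{theorem}[Munnier and Ramdani {\cite[Theorem 1]{MR}}]\label{main}
Let $(\Phi_\eps)$ be an admissible family.
\begin{enumerate}
\item If $\alpha<2$, there is a finite energy solution $u_0$, and as $\eps\to0^+$,
$$\|\nabla u_\eps-\nabla u_0\|_{L^2(\omega_\eps)}\to0,\qquad E_\eps\to E_0<\infty.$$
\item If $\alpha\geqslant2$, there is no finite energy solution, and as $\eps\to0^+$,
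\begin{equation}\label{law}
E_\eps=O(1)+\begin{cases}\dfrac{|\ln\eps|}{3\kappa}&\text{if }\alpha=2,\\[3mm]
\dfrac13\,\eps^{\frac3{1+\alpha}-1}\kappa^{-\frac3{1+\alpha}}\dfrac{3\pi/(1+\alpha)}{\sin(3\pi/(1+\alpha))}&\text{if }\alpha>2.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{MR}, \eqref{law} is stated as an equivalence. The bounded remainder comes out of our proof, and Remark~\ref{const} shows that it has a limit. Since $E_\eps^{1/2}$ is integrable near $\eps=0$, the solid always reaches the wall in finite time. Its speed at contact is nonzero exactly when $\alpha<2$.

Before \cite{MR}, the limit problem had been studied by Nazarov, Soko{\l}owski and Taskinen \cite{NST}, to whom the non-existence statement is due. Expansions for special values of $\alpha$ had been obtained in \cite{CNS}. The proof in \cite{MR} extends a change of variables of Ibuki \cite{Ib}. It relies on a theory of weighted spaces (density, and extension, trace and Poincar\'e inequalities uniform in $\eps$) and on a two-term ansatz, whose residual involves $H_0'''$.

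The closest later work is the note of Hillairet, Seck and Sokhna \cite{HSS}, which recomputes the added mass by another method and gives an approximate velocity field in the gap. We could consult only its abstract, and we claim no priority for the use of such a field. The usual variational scheme for these problems is that of G\'erard-Varet and Hillairet \cite{GH}: one solves a relaxed minimization problem for a lower bound, then extends its minimizer and estimates the discarded terms for an upper bound.

Our other ingredients are classical too. The one-dimensional gap approximation goes back at least to Keller \cite{Ke}. Comparing a gradient with a field of prescribed flux is the idea of Prager and Synge \cite{PS}, and is used for narrow gaps in \cite{BK}. Cross-sectional flux estimates near a contact appear in \cite{St}, and the weak limit argument of Section~\ref{sec:abs} is a standard one (compare \cite{Mo}). The function $V_\eps$ below is the first term of the ansatz of \cite{MR}. The simplification lies in the way these ingredients are combined.
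\begin{enumerate}
\item One pointwise orthogonality gives both bounds on $E_\eps$, for all $\alpha$ and in the physical domain. There is no minimization problem, conjugate problem or corrector, and $H_0$ is differentiated only once.
\item With the datum in divergence form, only gradients enter the convergence proof. No trace, extension or Poincar\'e constant has to be uniform in $\eps$, and no density result is needed.
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:phys} contains the energy identity and the obstruction at $\eps=0$. Section~\ref{sec:strip} transfers the data to the strip, and Section~\ref{sec:abs} proves a general convergence result. Theorem~\ref{main} is deduced in Section~\ref{sec:appl}. No result from the works cited above is used.

\section{The energy in the physical domain}\label{sec:phys}

We use Green's formula in the following form. If $G$ is a bounded Lipschitz domain, $\psi$ is Lipschitz on $\overline G$ and $W\in H^1(G)$, then, with $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$,
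\begin{equation}\label{green}
\int_G\nabla^\perp\psi\cdot\nabla W=\int_{\partial G}W\,\partial_\tau\psi\dd\sigma.
\end{equation}
Since $n_2=\partial_\tau\xi_1$, we look for a function equal to $\xi_1$ on the solid.

\begin{lemma}\label{lift}
There are functions $\theta_\eps$, of class $C^1$ on $\overline{\Omega_\eps}$ (except at the origin if $\eps=0$), such that:
\begin{enumerate}
\item[(a)] $\theta_\eps=1$ on $\Gamma_\eps$, $\theta_\eps=0$ on $\partial\mathsf C$, and $\theta_\eps=\xi_2/H_\eps(\xi_1)$ in $\mathcal V_\eps$;
\item[(b)] $\theta_\eps=\Theta(\eps,\cdot)$ on $\overline{O_\eps}$, for a single function $\Theta\in C_c^\infty([0,1]\times\mathbb R^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(N)$ equal to $1$ on an open set $N'\supset B$. The compact sets $S_0\setminus N'$ and $\partial\mathsf C\setminus N'$ are disjoint, so there is $\zeta\in C_c^\infty(\mathbb R^2)$ equal to $1$ near the first and to $0$ near the second. For small $\eps$, the function
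$$\theta_\eps:=\chi\,\xi_2/H_\eps(\xi_1)+(1-\chi)\zeta$$
satisfies (a). On $\overline{O_\eps}\cap N$ we have $\xi_1\leqslant\delta$. To obtain $\Theta$, replace $H_0$ in this formula by a smooth positive function which agrees with it on $]-\infty,\delta]$.
\end{proof}

The function $\psi_\eps:=\xi_1\theta_\eps$ equals $\xi_1$ on $\Gamma_\eps$ and vanishes on the rest of $\partial\Omega_\eps$, including the axis. By \eqref{green}, for $\eps>0$ problem \eqref{phys} reads
\begin{equation}\label{div}
\int_{\Omega_\eps}\nabla U_\eps\cdot\nabla W\dd\xi=\int_{\Omega_\eps}\nabla^\perp\psi_\eps\cdot\nabla W\dd\xi\qquad\forall\,W\in H^1(\Omega_\eps).
\end{equation}
For $\eps>0$, define $V_\eps\in H^1(\Omega_\eps)$ by
$$V_\eps(\xi):=-\int_\delta^{\xi_1}\frac{s\dd s}{H_\eps(s)}\quad\text{in }\mathcal V_\eps,\qquad V_\eps:=0\quad\text{elsewhere}.$$
Its Dirichlet energy is
$$I_\eps:=\int_\delta^0\frac{s^2\dd s}{H_\eps(s)}.$$
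This integral also makes sense for $\eps=0$, and $I_0<\infty$ if and only if $\alpha<2$.

\begin{prop}\label{energy}
For every $\alpha>0$ there is a constant $C$ such that, for small $\eps>0$,
$$0\leqslant E_\eps-I_\eps=\|\nabla(U_\eps-V_\eps)\|^2_{L^2(\Omega_\eps)}\leqslant C.$$
\end{prop}
\begin{proof}
Let $r_\eps:=\nabla^\perp\psi_\eps-\nabla V_\eps$. In $O_\eps$ we have $\nabla V_\eps=0$, and $r_\eps$ is uniformly bounded by Lemma~\ref{lift}(b). In $\mathcal V_\eps$ we have $\psi_\eps=\xi_1\xi_2/H_\eps$ and $\xi_1H_0'=(1+\alpha)H_0$, so that
$$\nabla V_\eps=-\frac{\xi_1}{H_\eps}\,e_1,\qquad r_\eps=\frac{\xi_2}{H_\eps}\,\frac{\eps-\alpha H_0}{\eps+H_0}\,e_2,\qquad|r_\eps|\leqslant\max(1,\alpha).$$
Thus $r_\eps$ is uniformly bounded in $\Omega_\eps$, and $r_\eps\cdot\nabla V_\eps=0$ almost everywhere. By \eqref{div},
$$\int_{\Omega_\eps}\nabla(U_\eps-V_\eps)\cdot\nabla W\dd\xi=\int_{\Omega_\eps}r_\eps\cdot\nabla W\dd\xi\qquad\forall\,W\in H^1(\Omega_\eps).$$
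The choice $W=V_\eps$ shows that $\nabla(U_\eps-V_\eps)$ is orthogonal to $\nabla V_\eps$, and the equality follows from Pythagoras' theorem. The choice $W=U_\eps-V_\eps$ gives $\|\nabla(U_\eps-V_\eps)\|_{L^2}\leqslant\|r_\eps\|_{L^2}$, which is bounded.
\end{proof}

\begin{prop}\label{none}
Suppose that $\nabla U\in L^2(\Omega_0)$ and that $U$ satisfies the identity \eqref{phys}, with $\eps=0$, for all $W$ equal to $\phi(\xi_1)$ in $\mathcal V_0$ and to $0$ elsewhere, where $\phi\in C_c^\infty(]\delta,0[)$. Then $\alpha<2$.
\end{prop}
\begin{proof}
Let $q(s):=\int_0^{H_0(s)}\partial_1U(s,\xi_2)\dd\xi_2$. The hypothesis says that $\int q\phi'=\int\phi$ for all such $\phi$, so $q(s)=c-s$ for a constant $c$. By the Cauchy--Schwarz inequality on vertical segments,
$$\int_\delta^0\frac{(c-s)^2}{\kappa|s|^{1+\alpha}}\dd s\leqslant\int_{\mathcal V_0}|\partial_1U|^2\dd\xi<\infty.$$
This forces $c=0$ and $\alpha<2$.
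\end{proof}

\section{From the gap to the strip}\label{sec:strip}

For $\eps\geqslant0$, let $b_\eps:=\nabla^\perp(\psi_\eps\circ\Phi_\eps)$ in $\omega_\eps$. From now on, fields defined in $\omega_\eps$ are extended by zero to $\omega_0$. The function $\psi_\eps\circ\Phi_\eps$ equals $\Phi_\eps\cdot e_1$ on $\gamma_\eps$ and vanishes on the rest of $\partial\omega_\eps$. Hence \eqref{green} gives, for $\eps>0$,
\begin{equation}\label{datum}
\int_{\gamma_\eps}g_\eps v\dd\sigma=\int_{\omega_\eps}b_\eps\cdot\nabla v\dd x\qquad\forall\,v\in\mathcal H_\eps.
\end{equation}
In $R_\eps$ we have $\mu_\eps'=H_\eps(\mu_\eps)$ and $\psi_\eps\circ\Phi_\eps=x_2\mu_\eps(x_1)$. With $a_\eps:=x_2H_0'(\mu_\eps)$, it follows that
\begin{equation}\label{explicit}
D\Phi_\eps=\mu_\eps'\begin{pmatrix}1&0\\a_\eps&1\end{pmatrix},\qquad
\mathbb A_\eps=\begin{pmatrix}1&-a_\eps\\-a_\eps&1+a_\eps^2\end{pmatrix},\qquad
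b_\eps=\begin{pmatrix}-\mu_\eps\\x_2\mu_\eps'\end{pmatrix}.
\end{equation}

\begin{lemma}\label{data}
There is $\lambda>0$ such that $\lambda\,{\rm Id}\leqslant\mathbb A_\eps\leqslant\lambda^{-1}{\rm Id}$ in $\omega_\eps$, and $\mathbb A_\eps\to\mathbb A_0$ almost everywhere in $\omega_0$. If $\alpha<2$, then $b_\eps\to b_0$ in $L^2(\omega_0)$.
\end{lemma}
\begin{proof}
On $D$, both $\mathbb A_\eps$ and $b_\eps$ converge uniformly, by Definition~\ref{adm} and Lemma~\ref{lift}(b). The increasing functions $\rho_\eps$ converge pointwise to $\rho_0$, so their inverses $\mu_\eps$ converge pointwise to $\mu_0$. By \eqref{explicit}, $\mathbb A_\eps$ and $b_\eps$ converge pointwise on $R_0$. Since $|a_\eps|\leqslant|H_0'(\delta)|$, the matrices $\mathbb A_\eps$ are uniformly bounded. They are positive definite with determinant $1$, hence uniformly elliptic.

Finally, the substitution $s=\mu_\eps(x_1)$ gives, for $\eps\geqslant0$,
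$$\|b_\eps\|^2_{L^2(R_0)}=I_\eps+\frac13\int_\delta^0H_\eps(s)\dd s.$$
If $\alpha<2$, this tends to $\|b_0\|^2_{L^2(R_0)}<\infty$. Pointwise convergence together with convergence of the norms implies convergence in $L^2$.
\end{proof}

\section{An abstract convergence result}\label{sec:abs}

\begin{prop}\label{abs}
Let $f_\eps\in L^2(\omega_\eps)^2$ $(\eps\geqslant0)$ satisfy $f_\eps\to f_0$ in $L^2(\omega_0)$. For each $\eps\geqslant0$ there is $z_\eps\in\mathcal H_\eps$, unique up to a constant, such that
\begin{equation}\label{absprob}
\int_{\omega_\eps}\mathbb A_\eps\nabla z_\eps\cdot\nabla v\dd x=\int_{\omega_\eps}f_\eps\cdot\nabla v\dd x\qquad\forall\,v\in\mathcal H_\eps.
\end{equation}
Moreover, $\|\nabla z_\eps-\nabla z_0\|_{L^2(\omega_\eps)}\to0$, and the energies $\int_{\omega_\eps}\mathbb A_\eps\nabla z_\eps\cdot\nabla z_\eps\dd x$ converge to that of $z_0$.
\end{prop}
\begin{proof}
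For fixed $\eta>0$, the space of gradients $\nabla\mathcal H_\eta$ is closed in $L^2(\omega_\eta)^2$, by the usual Poincar\'e--Wirtinger inequality. A field of $L^2(\omega_0)^2$ belongs to $\nabla\mathcal H_0$ if and only if its restriction to each $\omega_\eta$ belongs to $\nabla\mathcal H_\eta$: indeed, the potentials agree once they are given zero mean on $D$. So $\nabla\mathcal H_0$ is closed too, and the Riesz representation theorem provides $z_\eps$ for every $\eps\geqslant0$.

Set
$$p_\eps:=\mathbf 1_{\omega_\eps}\nabla(z_\eps-z_0),\qquad F_\eps:=f_\eps-\mathbf 1_{\omega_\eps}\mathbb A_\eps\nabla z_0.$$
By Lemma~\ref{data} and dominated convergence, $F_\eps\to F_0$ in $L^2(\omega_0)$. By \eqref{absprob} with $\eps=0$, the field $F_0$ is orthogonal to $\nabla\mathcal H_0$. Testing \eqref{absprob} with $v=z_\eps-z_0|_{\omega_\eps}$, we get
$$\lambda\|p_\eps\|^2_{L^2(\omega_0)}\leqslant\int_{\omega_\eps}\mathbb A_\eps p_\eps\cdot p_\eps\dd x=\int_{\omega_0}F_\eps\cdot p_\eps\dd x.$$
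In particular $(p_\eps)$ is bounded. Let $p$ be its weak limit along any sequence $\eps\to0$ for which this limit exists. Since $p_\eps|_{\omega_\eta}\in\nabla\mathcal H_\eta$ whenever $\eps\leqslant\eta$, and closed subspaces are weakly closed, we have $p\in\nabla\mathcal H_0$. Along this sequence, the right-hand side above therefore tends to $\int F_0\cdot p=0$. Hence $p_\eps\to0$ strongly as $\eps\to0^+$.

The energy of $z_\eps$ equals $\int_{\omega_0}f_\eps\cdot(\nabla z_0+p_\eps)\dd x$. It tends to $\int_{\omega_0}f_0\cdot\nabla z_0\dd x$, which is the energy of $z_0$.
\end{proof}

\section{Application: proof of the main theorem}\label{sec:appl}

\subsection{The case $\alpha<2$}

By \eqref{datum} and Lemma~\ref{data}, Proposition~\ref{abs} applies with $f_\eps=b_\eps$, and $z_\eps=u_\eps$ for $\eps>0$. The first assertion of Theorem~\ref{main} follows, with $u_0:=z_0$, once we know that \eqref{datum} also holds for $\eps=0$.

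Let $v\in\mathcal H_0$, and let $\omega^L$ and $\gamma^L$ be obtained from $\omega_0$ and $\gamma_0$ by cutting the strip at $x_1=L$. On the cut, $b_0\cdot n=-\mu_0(L)$. Thus \eqref{green} gives
$$\int_{\gamma^L}g_0v\dd\sigma=\int_{\omega^L}b_0\cdot\nabla v\dd x+\mu_0(L)\int_0^1v(L,x_2)\dd x_2.$$
The last term tends to $0$ as $L\to\infty$, because $\alpha<2$ and
$$|\mu_0(L)|=(|\delta|^{-\alpha}+\alpha\kappa L)^{-1/\alpha},\qquad\Big|\int_0^1\big(v(L,x_2)-v(0,x_2)\big)\dd x_2\Big|\leqslant\sqrt L\,\|\nabla v\|_{L^2(\omega_0)}.$$
This proves \eqref{datum} for $\eps=0$. The boundary integral converges absolutely: $g_0=\mu_0'>0$ on the top of the strip, and the same argument applies to $|v|$.\hfill$\square$

\begin{rem}\label{hardy}
In \cite{MR}, the space for the limit problem carries the additional condition $v/(1+x_1)\in L^2(R_0)$. Every $v\in\mathcal H_0$ satisfies it, by Hardy's inequality
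$$\int_0^\infty|h(t)-h(0)|^2\,t^{-2}\dd t\leqslant4\int_0^\infty|h'(t)|^2\dd t$$
on horizontal lines. The two spaces thus coincide, and the zero-mean normalization of \cite{MR} only fixes the additive constant. The datum is also required there to have zero integral and to satisfy $(1+x_1)\mu_0'\in L^2(0,\infty)$. For $\alpha<2$, these follow from \eqref{datum} with $v=1$ and from the formula for $\mu_0$.
\end{rem}

\subsection{The case $\alpha\geqslant2$}

If $u_0$ were a finite energy solution, then $U=u_0\circ\Phi_0^{-1}$ would satisfy $\int_{\Omega_0}|\nabla U|^2=E_0<\infty$ and the hypothesis of Proposition~\ref{none}. This is impossible. The argument only uses test functions with bounded support in the strip, so there is no solution in that weaker sense either.

By Proposition~\ref{energy}, $E_\eps=I_\eps+O(1)$, and it remains to evaluate $I_\eps$. For $\alpha=2$,
$$I_\eps=\frac1{3\kappa}\ln\Big(1+\frac{\kappa|\delta|^3}{\eps}\Big).$$
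For $\alpha>2$, put $\beta:=3/(1+\alpha)\in\,]0,1[$. The substitution $t=\kappa s^{1+\alpha}/\eps$ and Euler's integral give
$$I_\eps+\int_{|\delta|}^\infty\frac{s^2\dd s}{H_\eps(s)}=\int_0^\infty\frac{s^2\dd s}{H_\eps(s)}=\frac\beta3\,\kappa^{-\beta}\eps^{\beta-1}\int_0^\infty\frac{t^{\beta-1}}{1+t}\dd t=\frac13\,\kappa^{-\beta}\eps^{\beta-1}\frac{\pi\beta}{\sin\pi\beta}.$$
The integral over $]|\delta|,\infty[$ has a finite limit as $\eps\to0$. This proves \eqref{law} and completes the proof of Theorem~\ref{main}.\hfill$\square$

\begin{rem}\label{const}
The remainder in \eqref{law} converges. Indeed, $z_\eps=(U_\eps-V_\eps)\circ\Phi_\eps$ solves \eqref{absprob} with $f_\eps=b_\eps-\mathbb A_\eps\nabla(V_\eps\circ\Phi_\eps)$. This field equals $b_\eps$ in $D$, and by \eqref{explicit} it equals $x_2(\eps-\alpha H_0(\mu_\eps))e_2$ in $R_\eps$. It converges pointwise, and
$$\|f_\eps\|^2_{L^2(R_0)}=\frac13\int_\delta^0\frac{(\eps-\alpha H_0)^2}{H_\eps}\dd s\longrightarrow\frac{\alpha^2}3\int_\delta^0H_0\dd s=\|f_0\|^2_{L^2(R_0)}.$$
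So $f_\eps\to f_0$ in $L^2(\omega_0)$ for every $\alpha>0$. By Propositions~\ref{energy} and~\ref{abs}, $E_\eps-I_\eps$ has a finite limit. The computation above shows that the same is true of the difference between $I_\eps$ and the leading term of \eqref{law}.
\end{rem}

\appendix
\section{An admissible change of variables}\label{app}

Let $\Theta$ be as in Lemma~\ref{lift}, and put
$$T_\eps(\xi):=\xi+\eps\,\Theta(0,\xi)\,e_2.$$
For small $\eps$, this is an orientation-preserving diffeomorphism of the plane which preserves each vertical line, and $T_\eps-{\rm Id}\to0$ in $C^1$. On $\partial O_0$, it fixes the wall, translates the boundary of the solid by $\eps e_2$, and stretches $\{\delta\}\times[0,H_0(\delta)]$ linearly onto $\{\delta\}\times[0,H_\eps(\delta)]$. Thus $T_\eps(O_0)$ and $O_\eps$ are bounded Lipschitz open subsets of the half-plane $\{\xi_1<0\}$ with the same boundary there, and so they coincide.

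Let $\Lambda(x):=\delta e_1+H_0(\delta)x$ and $D:=\Lambda^{-1}(O_0)$. Since $B\subset N$, we have $\overline D\cap\overline{R_0}=\overline J$. Define $\Phi_\eps:=T_\eps\circ\Lambda$ on $\overline D$, and define $\Phi_\eps$ on $R_\eps$ by the formula of Definition~\ref{adm}. Both expressions equal $(\delta,x_2H_\eps(\delta))$ on $J$, so the family $(\Phi_\eps)$ is admissible.

\end{document}
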